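# A short proof of the Ramsey–Turán density of triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Łuczak, Polcyn and Reiher proved that, for $3n/8\le s\le 2n/5$, the maximum number of edges in a triangle-free graph with $n$ vertices and independence number at most $s$ is $3n^2-15ns+20s^2$. We give a short, self-contained proof. Its only auxiliary result is an elementary lemma of Hajnal, which we also prove. In a separate final section, we combine that lemma with the Brandt–Thomassé theorem to prove Andrásfai's conjecture for all $n/3<s\le n/2$.

## 1. Introduction

Let $\operatorname{ex}(n,s)$ be the maximum number of edges in a triangle-free graph $G$ on $n$ vertices with $\alpha(G)\le s$. Neighbourhoods in $G$ are independent, so all degrees are at most $s$ and $2e(G)\le ns$.

Put $a_k=k/(3k-1)$, and for $k\ge2$ define $g_k$ by

$$2g_k(n,s)=ns-\big((k-1)n-(3k-4)s\big)\big((3k-1)s-kn\big).$$

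Andrásfai's conjecture, as formulated in [5], says that $\operatorname{ex}(n,s)=g_k(n,s)$ whenever $a_kn\le s\le a_{k-1}n$. Andrásfai [1] proved the case $k=2$. Łuczak, Polcyn and Reiher proved the cases $k=3$ [5] and $k=4$ [7], and every case with $s/n$ slightly above $a_k$ [6]. Our main purpose is to simplify the proof for $k=3$.

**Theorem 1** (Łuczak, Polcyn and Reiher [5]). *For all integers $n\ge s\ge0$, every triangle-free graph on $n$ vertices with independence number at most $s$ has at most*

$$g_3(n,s)=3n^2-15ns+20s^2$$

*edges. If $3n/8\le s\le 2n/5$, then $\operatorname{ex}(n,s)=g_3(n,s)$.*

Consequently, the density $f(\rho)=\lim_n \operatorname{ex}(n,\lfloor\rho n\rfloor)/\binom n2$ equals $6-30\rho+40\rho^2$ on $[3/8,2/5]$. Indeed, the limit exists [3] and can be computed along multiples of 8.

**Earlier proofs.** The proof in [5] develops matching lemmas from Hall's theorem in order to control symmetrisation. It then proves a strengthening of Andrásfai's theorem that allows vertices of large degree, and uses it to analyse two configurations of three independent sets. The sequel [7] imports the matching-based symmetrisation from [5]. It builds a blow-up with classes of size $3s-n$, called a mould, one class at a time, and finishes with a Mantel-type count.

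**What is new.** We observe that Hajnal's lemma [4] produces all the required classes at once, in a single extremal graph. It also lets us choose each class to be an intersection of maximum independent sets. This extra property quickly forces a pentagon of classes, and deleting one vertex from each completes an induction. No matchings are needed, nor any form of the theorems of Mantel or Andrásfai.

We keep several earlier ideas. The two-vertex deletion in Step 1 and the Zykov-type rewiring [9] in Step 2 are used in [5]. The form of the induction parameter, the three-vertex extension in Step 1, and the aim of finding a blow-up of the preceding Andrásfai graph appear in [7]. Everything needed for Theorem 1 is proved in Sections 2 and 3.

Section 4 is a supplement and is not used for Theorem 1. It proves the following result using the Brandt–Thomassé theorem.

**Theorem 2.** *If $k\ge2$ and $a_kn\le s\le a_{k-1}n$, then $\operatorname{ex}(n,s)=g_k(n,s)$.*

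Łuczak, Polcyn and Reiher announced a proof of Theorem 2 as forthcoming work in [8]. I am not aware that it has appeared.

## 2. The construction and Hajnal's lemma

**The lower bound.** We recall the construction from [5] for general $k$. Theorem 1 needs only $k=3$.

Suppose $a_kn\le s\le a_{k-1}n$. Put $t=3s-n$ and $p=s-(k-1)t$, so that $0\le p\le t$. The Andrásfai graph $\Gamma_k$ has vertex set $\mathbb Z_{3k-1}$, with $i,j$ adjacent when $i-j\in\{k,\dots,2k-1\}$. It is triangle-free, because its neighbourhoods are the intervals of $k$ consecutive residues.

Every independent set lies in such an interval. Indeed, one containing $0$ lies in $\{-(k-1),\dots,k-1\}$, and its extreme elements differ by less than $k$.

Blow up the vertices $0,k,2k$ to classes of size $p$, and the others to classes of size $t$. This gives $3p+(3k-4)t=n$ vertices. Every interval of length $k$ contains exactly one of $0,k,2k$, except the neighbourhood of $k$, which contains two. So the independence number is at most $(k-1)t+p=s$. All degrees equal $s$, except that $p$ vertices have degree $s-(t-p)$. The number of edges is therefore $\frac12\big(ns-p(t-p)\big)=g_k(n,s)$.

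**Lemma** (Hajnal [4]). *Every nonempty family $\mathcal J$ of maximum independent sets of a graph $G$ satisfies*

$$\Big|\bigcap\mathcal J\Big|+\Big|\bigcup\mathcal J\Big|\ge2\alpha(G).$$

*Proof.* Equality holds for a single set. Let $X$ and $Y$ be the intersection and union of a family, and add a further set $J$. No edge joins $X$ to $Y$, so $(X\setminus J)\cup(Y\cap J)$ is independent and has size at most $|J|$. Hence $|X\setminus J|\le|J\setminus Y|$. Thus the union gains at least as much as the intersection loses. ∎

## 3. Proof of the upper bound in Theorem 1

Write $g=g_3$ and

$$p=2n-5s,\qquad q=8s-3n,\qquad t=p+q=3s-n.$$

A *counterexample* is a pair $(G,s)$ where $G$ is a triangle-free graph on $n$ vertices, $s\ge\alpha(G)$ is an integer, and $e(G)>g(n,s)$. Since $2g(n,s)=ns-pq$ and $2e(G)\le ns$, every counterexample has $pq>0$. As $n=8p+5q$, this means $p,q\ge1$. In particular, $t>0$ and

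$$s<3t,\qquad 2s<n<2s+2t. \tag{1}$$

Suppose a counterexample exists. Fix $n$ and $s$ admitting one, with $q$ as small as possible. For these $n$ and $s$, choose $G$ with as many edges as possible. Subject to this, choose it with as many pairs of *twins* as possible, where twins are vertices with equal neighbourhoods.

We use three identities:

$$
\begin{aligned}
g(n-2,s-1)&=g(n,s)-(2s-1)-(q-1),\\
g(n+3,s+1)&=g(n,s)+(3s+1)-(q-1),\\
g(n-5,s-2)&=g(n,s)-(5s-5).
\end{aligned}\tag{2}
$$

Each parameter pair on the left has a smaller value of $q$, so it admits no counterexample.

Call an independent set of size $s$ in $G$ *tight*. A tight set cannot be enlarged, so it contains a vertex $v$ if and only if it is disjoint from $N(v)$.

### Step 1. Two consequences of minimality

**(a)** *For every edge, some tight set avoids both its ends.*

Deleting the two ends removes at most $2s-1$ edges. By (2), more than $g(n-2,s-1)$ edges remain. So the remaining graph has an independent set of size $s$.

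**(b)** *If $A,B,C$ are tight and $A\cap B=\varnothing$, then some tight set is disjoint from $A\cup C$ or from $B\cup C$.*

Add new vertices $a,b,c$, join them to $A,B,C$ respectively, and add the edge $ab$. The resulting graph is triangle-free and has $3s+1$ new edges. By (2), it has more than $g(n+3,s+1)$ edges, and hence an independent set of size $s+2$. This set must consist of $c$, one of $a,b$, and a tight set of $G$. That tight set is as required.

### Step 2. Rewiring a vertex

Let $I$ be tight, and suppose that $u\notin I$ lies in every tight set disjoint from $I$. *Rewire $u$ to $I$* by replacing its neighbourhood with $I$.

The new graph is triangle-free. An independent set of size $s+1$ in it would consist of $u$ and a tight set of $G$ avoiding $I\cup\{u\}$, and there is no such tight set. By the maximality of $e(G)$, it follows that *$u$ has degree $s$ in $G$, and the rewired graph is a counterexample with the same number of edges.*

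We deduce that *there are two disjoint tight sets.* As $n>s$, the graph has an edge, so (a) gives a tight set $I$. If no tight set is disjoint from $I$, then all vertices outside $I$ have degree $s$. These $n-s>s$ vertices span an edge, and its ends have disjoint tight neighbourhoods.

### Step 3. Large twin classes

A *block* is a twin class that has at least $t$ vertices, consists of vertices of degree $s$, and is an intersection of tight sets.

**(c)** *If $A,B,C$ are tight and $A\cap B=\varnothing$, then $A\cap C$ or $B\cap C$ contains a block.*

By (b), we may assume that a tight set $I$ is disjoint from $A\cup C$. Let $K\subseteq A\cap C$ be the intersection of all tight sets disjoint from $I$. Their union has at most $n-s$ vertices, so Hajnal's lemma gives

$$|K|\ge2s-(n-s)=t.$$

Choose $v\in K$ whose twin class is largest. By Step 2, $N(v)$ is tight. Let $X$ be the intersection of all tight sets containing $v$, that is, of all tight sets disjoint from $N(v)$. Then $X\subseteq K$, and $X$ contains the twin class of $v$. The same application of Hajnal's lemma gives $|X|\ge t$.

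Suppose that some $u\in X$ is outside the twin class of $v$. By Step 2, we may rewire $u$ to $N(v)$. Twin pairs not involving $u$ are preserved, and $u$ joins a class at least as large as the one it leaves. So the number of twin pairs increases, contrary to the choice of $G$. Hence $X$ is a block, proving (c).

Since two disjoint tight sets exist, (c) shows that *every tight set contains a block.*

### Step 4. A pentagon of blocks

Two distinct blocks are either completely joined or have no edges between them. Call them *adjacent* in the first case and *apart* in the second. Write $N(X)$ for the common neighbourhood of the vertices of a block $X$. It is a tight set.

Some two blocks are apart. To see this, take a block $X$ and a block $Y\subseteq N(X)$. By (a), some tight set avoids the ends of an edge between them, so it contains a third block. That block is not adjacent to both $X$ and $Y$.

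**(d)** *If $X$ and $Y$ are apart, then some block $Z$ is adjacent to $X$ and apart from $Y$.*

Blocks are intersections of tight sets, so there are tight sets $A\supseteq X$ and $C\supseteq Y$ with $Y\not\subseteq A$ and $X\not\subseteq C$. Applying (c) with $B=N(X)$ gives a block $Z$ inside $A\cap C$ or $N(X)\cap C$.

In the first case, $X,Y,Z$ are distinct and their union is independent, contrary to $3t>s$. So $Z\subseteq N(X)\cap C$, which proves (d).

Using (d) three times, choose blocks $X_1,\dots,X_5$ such that consecutive blocks are apart and $X_i$ is adjacent to $X_{i+2}$ for $i=1,2,3$. If $X_1$ were not adjacent to $X_4$, then

$$N(X_1),\quad N(X_3),\quad X_2,\quad X_4$$

would be pairwise disjoint, contrary to $n<2s+2t$. So $X_1$ is adjacent to $X_4$, and likewise $X_2$ is adjacent to $X_5$.

Thus $X_1X_3X_5X_2X_4X_1$ is a closed walk of length five. As $G$ is triangle-free, the five blocks are distinct and form an induced pentagon.

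### Step 5. Deleting a pentagon

Delete one vertex from each of these five blocks, obtaining $G'$. Exactly $5s-5$ edges are lost, so $e(G')>g(n-5,s-2)$ by (2). Let $J$ be independent in $G'$.

- If $J$ meets at least two of the five blocks, we can add their deleted vertices to $J$ and keep it independent in $G$. So $|J|\le s-2$.
- If $J$ meets exactly one, say $X$, then it avoids $N(X)$, the two pentagon blocks apart from $X$, and the deleted vertex of $X$. So $|J|\le n-s-2t-1=s-q-1\le s-2$.
- If $J$ meets none, then $|J|\le n-5t=s-2q\le s-2$.

Hence $(G',s-2)$ is a counterexample with a smaller value of $q$. This contradiction completes the proof of Theorem 1. ∎

## 4. Supplement: proof of Theorem 2

The lower bound is in Section 2. At the endpoints of the range, the upper bound is just $2e(G)\le ns$. For the interior we use the following result.

**Brandt–Thomassé theorem** ([2]; see also [8, Theorem 1.2] and [6, Section 4]). *Every maximal triangle-free graph on $m$ vertices with minimum degree greater than $m/3$ is a blow-up, with nonempty classes, of an Andrásfai graph or a Vega graph. Each of these graphs has, for some integer $\kappa\ge1$, positive vertex weights of total $3\kappa-1$ such that every neighbourhood has weight $\kappa$.*

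Let $H$ be triangle-free on $m$ vertices with $\delta(H)>m/3$, and extend it to a maximal triangle-free graph $H'$ on the same vertices. With the weights above, the average of the degrees of the classes of $H'$ is $a_\kappa m$. Since $\Delta(H')\le\alpha(H)$, we obtain

$$\delta(H)\le a_\kappa m\le\alpha(H)\quad\text{for some integer }\kappa\ge1. \tag{3}$$

### 4.1. An optimal constant

Fix reals $a_k<a<b<a_{k-1}$, and choose $\eta>0$ with $a-2\eta>a_k$ and $b<(1-\eta)a_{k-1}$. From now on, $s$ may be real.

Every triangle-free graph $G$ on $n$ vertices with $\alpha(G)\le s$ and $an<s<bn$ satisfies

$$ns-2e(G)\ge\eta^2n^2. \tag{4}$$

Otherwise, fewer than $\eta n$ vertices have degree below $s-\eta n$. Deleting them leaves a graph $H$ on $m$ vertices with $\delta(H)>a_km$ and $\alpha(H)<a_{k-1}m$, contrary to (3).

Define

$$h(n,s)=\frac{(s-an)(bn-s)}{b-a},\qquad c=\inf\frac{ns-2e(G)}{h(n,s)},$$

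where the infimum is over all pairs $(G,s)$ as in (4). By (4), $c>0$.

It suffices to prove $c\ge1$. Letting $a\downarrow a_k$ and $b\uparrow a_{k-1}$ then gives the theorem, because $a_{k-1}-a_k=1/((3k-1)(3k-4))$. So suppose $c<1$, and consider the quadratic form

$$Q(n,s)=\tfrac12\big(ns-c\,h(n,s)\big).$$

For nonnegative weights $x$ on the vertices of a triangle-free graph, write $x(S)$ for the weight of a set $S$. Let $n(x)$ be the total weight, $\alpha(x)$ the largest weight of an independent set, and $e(x)=\sum_{uv\in E}x_ux_v$. Then

$$e(x)\le Q(n(x),r)\quad\text{whenever }r\ge\alpha(x). \tag{5}$$

For unit weights, this follows from the definition of $c$ when $h>0$, and from the degree bound when $h\le0$. The general case follows by blowing up, scaling and continuity.

Take a sequence of pairs approaching the infimum, and scale each graph $G_j$ to have uniform weights $x$ of total 1. We get numbers $s_j\in(a,b)$ and positive $\varepsilon_j\to0$ with

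$$\alpha(x)\le s_j,\qquad Q(1,s_j)-e(x)\le\varepsilon_j^2.$$

By (4) and $c<1$, eventually $h(1,s_j)\ge\eta^2$. Passing to a subsequence, we may therefore assume $s_j\to s\in(a,b)$. Below, $j$ is large, $\varepsilon=\varepsilon_j$, and all $o(1)$ terms are uniform over vertices and sets as $j\to\infty$.

Define $\lambda$ and $\sigma$ by

$$\lambda=\partial_sQ(1,s),\qquad \partial_nQ(1,s)+\sigma\lambda=s.$$

Writing $s=(1-\theta)a+\theta b$, we compute

$$2\lambda=(1-c)(1-\theta)+(1+c)\theta,\qquad 2\lambda\sigma=(1-c)(1-\theta)a+(1+c)\theta b.$$

So $\lambda>0$ and $a<\sigma<b$. In particular,

$$Q(1,\sigma)<\sigma/2. \tag{6}$$

### 4.2. A random maximum independent set

Let $V=V(G_j)$. For every independent set $I\subseteq V$ with $x(I)>1/3$, add a new vertex $v_I$ of $x$-weight zero, joined to $I$. Also join $v_I$ to $v_{I'}$ whenever $I\cap I'=\varnothing$. No three of these sets are pairwise disjoint, so the resulting graph $G^+$ is triangle-free.

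Consider the polyhedron of pairs $(y,r)$ such that $y\ge0$ is a weighting of $G^+$, $y_v\le x_v$ for $v\in V$, and $y(J)\le r$ for all independent sets $J$ of $G^+$. On this polyhedron,

$$\Psi(y,r)=\big[Q(n(y),r)-e(y)\big]+\varepsilon\|y-x\|_1+(r-s_j)^2$$

is a polynomial, since the sign of each $y_v-x_v$ is fixed. Its three terms are nonnegative by (5), and the last two force a minimum to exist.

Let $(y,r)$ be a minimiser. From $\Psi(y,r)\le\Psi(x,s_j)\le\varepsilon^2$ we get

$$\|y-x\|_1\le\varepsilon,\qquad r=s+o(1),\qquad e(y)=Q(1,s)+o(1).$$

Now call an independent set $J$ of $G^+$ *tight* if $y(J)=r$. The constraints are linear, so the Karush–Kuhn–Tucker conditions give multipliers $m_J\ge0$ on the tight sets with $\sum_Jm_J=\partial_r\Psi=\lambda+o(1)$. They also give

$$\sum_{J\ni v}m_J\le-\partial_{y_v}\Psi\ \text{ if }y_v>0,\qquad \sum_{J\ni v}m_J\ge-\partial_{y_v}\Psi\ \text{ if }v\notin V.$$

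Here $-\partial_{y_v}\Psi=y(N(v))-s+\sigma\lambda+o(1)$.

Choose a random tight set $\mathbf J$ with probabilities proportional to the $m_J$. Since $y(N(v))\le r$, we have

$$\Pr(v\in\mathbf J)\le\sigma+o(1)\quad\text{whenever }y_v>0. \tag{7}$$

Every tight set $J$ satisfies $x(J\cap V)\ge y(J\cap V)\ge r-\varepsilon>1/3$. So the new vertex $v(J):=v_{J\cap V}$ exists, and

$$y\big(N(v(J))\big)\ge s-o(1),\qquad \Pr\big(v(J)\in\mathbf J\big)\ge\sigma-o(1). \tag{8}$$

### 4.3. Adding weight

Let $z$ be the distribution of $v(\mathbf J)$, viewed as a weighting of $G^+$. Put $\tau=3s-1>0$ and $w=y+\tau z$.

For tight sets $J,J'$, if $v(J)\in J'$, then $J\cap J'\cap V=\varnothing$, so $v(J)$ and $v(J')$ are adjacent. Taking two independent samples of $\mathbf J$ and using (8), we get $2e(z)\ge\sigma-o(1)$. Hence

$$e(w)\ge Q(1,s)+\tau s+\tfrac12\tau^2\sigma-o(1). \tag{9}$$

We claim that $\alpha(w)\le s+\tau\sigma+o(1)$. Let $K$ be independent, and let $\mathcal J$ be the family of tight sets $J$ with $v(J)\in K$. Thus $z(K)=\Pr(\mathbf J\in\mathcal J)$.

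If $\mathcal J$ is empty or $y(\bigcap\mathcal J)>0$, then (7) gives $z(K)\le\sigma+o(1)$. Together with $y(K)\le r$, this gives the claimed bound.

Otherwise, Hajnal's lemma gives $y(\bigcup\mathcal J)\ge2r$, since its proof applies unchanged to weights. The set $K$ meets this union only in new vertices, whose total $y$-weight is at most $\varepsilon$. So

$$w(K)\le n(y)-2r+\varepsilon+\tau=s+o(1).$$

This proves the claim.

Finally, $n(w)=1+\tau+o(1)$. Applying (5) to $w$, using (9), and letting $j\to\infty$, we obtain

$$Q(1,s)+\tau s+\tfrac12\tau^2\sigma\le Q(1+\tau,s+\tau\sigma)=Q(1,s)+\tau s+\tau^2Q(1,\sigma).$$

This contradicts (6) and proves Theorem 2. ∎
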